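\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,a4wide}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title{The optimal numerical criterion for algebraic contractibility of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the connected weighted dual graphs that are algebraically contractible on every smooth complex projective surface on which they occur. They are Artin's rational graphs together with an infinite class of minimally elliptic graphs. We also study the corresponding question for analytic types. Every normal surface singularity that is not $\qq$-Gorenstein is the only singular point of a non-algebraic Moishezon surface. In the other direction, $\qq$-Gorenstein singularities whose discrepancies on the minimal resolution are all less than $-1$ force a Moishezon surface to be projective, with one explicit family of exceptions. In particular, a normal Moishezon surface whose singularities are rational, or are hypersurface singularities of multiplicity at least five, is projective.
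\end{abstract}

\section{Introduction}

Let $E$ be a connected curve with negative definite intersection matrix on a smooth complex projective surface. By Grauert's theorem \cite{Gra62} it can be contracted to a normal point. The resulting compact surface is \emph{Moishezon}, i.e.\ it has two algebraically independent meromorphic functions, but it need not be an algebraic variety. Artin \cite{Art62} proved that it is projective when the singularity is rational, a condition that can be read off the weighted dual graph of $E$. He also observed that the graph does not decide algebraicity in general. It therefore makes sense to ask for the best possible numerical criterion: for which graphs is the contraction \emph{always} algebraic? This article answers that question.

The later criteria that we know of use global information about the surface. A normal Moishezon surface $Y$ with $H^2(Y,\OO_Y)=0$ is projective \cite{Bre77,Bre81}. Schr\"oer \cite{Sch00} characterized algebraic contractibility by the existence of suitable complementary divisors. Projectivity of log canonical surfaces is studied in terms of the Kodaira dimension in \cite{FMS26}. Non-algebraic contractions have been constructed for particular curves, beginning with Grauert's sections of ruled surfaces.

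The work closest to ours, and our starting point, is that of Mondal \cite{Mon13,Mon16}. He considers the curves whose contractions are the compactifications of $\cc^2$ with irreducible boundary. He finds an effective criterion for their algebraic contractibility, and he sorts their graphs according to whether they give only algebraic contractions, only non-algebraic ones, or both. Here the graph and the ambient surface are both arbitrary.

Mondal's examples show that a single minimally elliptic singularity can destroy algebraicity. One might expect every non-rational singularity to be able to do so. This turns out to be false, both for graphs and for analytic types. The reason is that a sufficiently bad $\qq$-Gorenstein singularity makes the canonical class positive on \emph{every} Moishezon surface that contains it.

\subsection{The question}

A \emph{singularity} is a germ of a normal complex surface, and Moishezon surfaces are assumed to be normal. A \emph{graph} is the dual graph of a connected curve with simple normal crossings, each vertex being weighted by a genus and a self-intersection number. A singularity \emph{has graph} $\Gamma$ if $\Gamma$ is the graph of the exceptional curve of one of its resolutions.

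\begin{defn}
A singularity \emph{forces algebraicity} if every Moishezon surface that has it as its only singular point is algebraic. A negative definite graph $\Gamma$ \emph{forces algebraicity} if every singularity with graph $\Gamma$ does. Equivalently, every curve with graph $\Gamma$ on every smooth projective surface is algebraically contractible.
\end{defn}

\begin{question}\label{question}
Which graphs, and which singularities, force algebraicity?
\end{question}

We need some notation. Let $E=E_1\cup\dots\cup E_n$ be the exceptional curve of the \emph{minimal} resolution $X$ of a singularity. Let $M=(E_i\cdot E_j)$ be its intersection matrix. Define the \emph{anticanonical cycle} $\Delta=\sum a_iE_i$ and positive numbers $q_i$ by
\[
(K_X+\Delta)\cdot E_j=0\quad\text{for all } j,\qquad\qquad q_i:=-(M^{-1})_{ii}.
\]
Thus $-a_i$ is the discrepancy of $E_i$. All the $a_i$ are positive unless the singularity is a rational double point. The singularity is \emph{minimally elliptic} if $\Delta$ equals the fundamental cycle. The numbers $a_i$ and $q_i$ depend only on the graph, and so do the properties of being rational and of being minimally elliptic.

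\begin{example}\label{example}
Let $T$ be the configuration of $(-2)$-curves of type $E_7$, and let $u$ be the end of its longest arm. For $r\geq2$, let $\Gamma_r$ consist of a rational curve $C$ with $C^2=2-3r$ and $r$ copies of $T$, each joined to $C$ at $u$ (Figure \ref{figure}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,font=\small]
\draw[thick] (-6,0)--(6,0) (-4,0)--(-4,-0.9) (4,0)--(4,-0.9);
\foreach \x/\m in {-6/2,-5/4,-4/6,-3/5,-2/4,-1/3,0/2,1/3,2/4,3/5,4/6,5/4,6/2}
 {\fill (\x,0) circle (3pt); \node[above=2pt] at (\x,0) {$\m$};}
\foreach \x in {-4,4} {\fill (\x,-0.9) circle (3pt); \node[right=2pt] at (\x,-0.9) {$3$};}
\node[below=3pt] at (0,0) {$C$};
\end{tikzpicture}
\caption{The graph $\Gamma_2$ with the coefficients of $\Delta$. Here $C^2=-4$, and the other vertices are $(-2)$-curves.}\label{figure}
\end{figure}

Let $\varpi$ be the $\qq$-cycle on $T$ that has degree $-1$ on $u$ and degree $0$ on the other curves. The coefficients of $2\varpi$ are shown in the figure. Write $\varpi_1,\dots,\varpi_r$ for its copies. Since $(C+\sum\varpi_j)^2=2-3r/2<0$, the graph is negative definite. Adjunction gives $\Delta=2C+2\sum\varpi_j$.

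The fundamental cycle $Z$ satisfies $Z\leq\Delta$. Suppose that $C$ has coefficient $1$ in $Z$. As $\varpi$ is not integral, the part of $Z$ on each copy of $T$ is $\varpi$ plus a non-empty sum of dual cycles of vertices of $T$. By symmetry of the intersection form, the coefficient of $u$ in such a dual cycle is a coefficient of $\varpi$, so it is at least $1$. Hence $u$ has coefficient at least $3$ in $Z$, and $Z\cdot C\geq2$, which is impossible. So $C$ has coefficient $2$, and it follows that $Z=\Delta$.

Thus $\Gamma_r$ is minimally elliptic, in particular not rational, and all its $a_i$ are at least $2$. By Corollary \ref{cor-numerical} below, it forces algebraicity.
\end{example}

\subsection{The answers}

\subsubsection{Numerical answer}

Call $\Gamma$ \emph{anticanonical} if the minimal resolution of some singularity with graph $\Gamma$ embeds in a smooth projective rational surface $X$ in such a way that $\Delta\in|-K_X|$.

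\begin{thm}[Numerical answer to Question \ref{question}]\label{thm-graph}
A negative definite graph $\Gamma$ forces algebraicity if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\Gamma$ is rational;
\item[(b)] $\Gamma$ is minimally elliptic, $q_i>1$ for every $i$ with $a_i=1$, and $\Gamma$ is not anticanonical.
\end{enumerate}
In both cases the contraction is always projective.
\end{thm}

\begin{cor}\label{cor-numerical}
A minimally elliptic graph with $a_i\geq 2$ for all $i$ forces algebraicity.
\end{cor}

\begin{rem}
The criterion is effective. Only the last condition in (b) needs comment. If $\Delta\in|-K_X|$ on a rational surface $X$, then every irreducible curve not contained in $E$ has self-intersection at least $-2$. So $X$ is obtained by $8-\Delta^2$ blow-ups from a Hirzebruch surface $\mathbb F_e$ with $e\leq\max\{2,-E_1^2,\dots,-E_n^2\}$. The possible pairs $(X,\Delta)$ therefore lie in an explicit family of finite type, and their existence can be decided by elimination. Since $X$ has Picard number $10-\Delta^2$, a graph with $n>9-\Delta^2$ is never anticanonical.
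\end{rem}

\subsubsection{Analytic answer}

Let $B$ be a smooth projective curve of genus at least $2$. The diagonal of $B\times B$ has negative self-intersection. We call its contraction a \emph{diagonal singularity}.

\begin{thm}\label{thm-analytic}\mbox{}
\begin{enumerate}
\item\label{an-necessary} A singularity that forces algebraicity is $\qq$-Gorenstein.
\item\label{an-sufficient} Let $Y$ be a Moishezon surface. Assume that every non-rational singular point of $Y$ is $\qq$-Gorenstein, has $a_i>1$ for all $i$, and is not a diagonal singularity. Then $Y$ is projective.
\item\label{an-diagonal} A diagonal singularity is Gorenstein with $\Delta=2E$, and it does not force algebraicity.
\end{enumerate}
In particular, a singularity with $a_i>1$ for all $i$ forces algebraicity if and only if it is $\qq$-Gorenstein and not diagonal.
\end{thm}

\begin{rem}
Theorem \ref{thm-graph} answers Question \ref{question} completely for graphs. For analytic types we give no general criterion in one case, that of non-rational $\qq$-Gorenstein singularities with $a_i\leq 1$ for some $i$.
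\end{rem}

\subsubsection{Answer for hypersurface singularities}

\begin{cor}\label{cor-hypersurface}
Let $Y$ be a Moishezon surface each of whose singular points is either rational or a hypersurface singularity of multiplicity at least $5$. Then $Y$ is projective. The number $5$ cannot be replaced by $4$.
\end{cor}

\subsection{Comments on the structure of the proof}

Section \ref{sec-background} lists the known results that we use. In Section \ref{sec-main} we reduce the statements above to four propositions. These are proved in Section \ref{sec-props}, apart from two lemmas whose proofs are in Section \ref{sec-lemmas}.

The positive results come from studying $K_X+\Delta$ through the $(-1)$-curves of $X$, as in the work of Sakai \cite{Sak82} and Umezu \cite{Ume81} on Gorenstein surfaces. The point is that if all $a_i$ exceed $1$, then $K_X+\lambda\Delta$ is already nef for some $\lambda<1$, unless $X$ is a $\pp^1$-bundle. This makes $K_X+\Delta$ big. We work on the resolution throughout, since the minimal model program fails for general $\qq$-Gorenstein surfaces \cite{Mor26}.

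For the negative results we place $E$ in a fibre of a family of curves, and then make the family generic without changing the singularity. By the Franchetta theorem, the canonical class is then essentially the only source of horizontal divisors. This is related in spirit to the theorem of Parameswaran and van Straten \cite{PvS93} that a surface singularity has an algebraization whose class group is generated by the canonical class. For minimally elliptic graphs we use instead the classical device of blowing up a very general point on a curve of genus one (cf.\ \cite{Nag58}).

\section{Background: surfaces, singularities and the generic curve}\label{sec-background}

\subsection{Moishezon surfaces}

A smooth Moishezon surface is projective. A line bundle on a Moishezon surface is ample if it has positive square and positive degree on every curve (the Nakai--Moishezon criterion, \cite[Theorem 3.11]{Kol90}). In a complete normal algebraic surface, the complement of a non-empty affine open set is a curve. Hence:
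\begin{equation}\label{test}
\parbox{0.85\textwidth}{if $Y$ is algebraic, $y\in Y$, and $C\subset Y$ is a compact curve, then some compact curve in $Y$ meets $C$ and does not pass through $y$.}
\end{equation}
The next lemma is a form of Artin's theorem \cite{Art62}.

\begin{lemma}\label{lem-artin}
Let $\phi\colon Y_1\to Y$ be a morphism of Moishezon surfaces which resolves some rational singular points of $Y$, or blows up smooth points, and is an isomorphism elsewhere. Then $Y$ is projective if and only if $Y_1$ is.
\end{lemma}

\begin{proof}
The morphism $\phi$ is projective, which gives one implication. Let $A$ be an ample divisor on $Y_1$. Rational singularities have finite local class groups, so $\phi_*A$ is $\qq$-Cartier. We have $\phi^*\phi_*A=A+R$ with $R$ effective and exceptional. So $\phi_*A$ satisfies the Nakai--Moishezon criterion.
\end{proof}

\subsection{Singularities}

Let $X\supset E$ be a resolution of a small Stein representative of a singularity, and put $p_g=h^1(X,\OO_X)$. The cycle $\Delta$ is defined on any resolution by the same equations. The singularity is $\qq$-Gorenstein if and only if some positive multiple of $K_X+\Delta$ is trivial near $E$. We use the following facts.

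\begin{enumerate}
\item[(S1)] A singularity is minimally elliptic if and only if it is Gorenstein with $p_g=1$. In that case the exceptional curve of the minimal resolution is either a smooth elliptic curve or a union of (possibly singular) rational curves \cite[\S3]{Lau77}.

\item[(S2)] $p_g=\dim H^0(X\setminus E,\Omega^2)/H^0(X,\Omega^2)$. Moreover $p_g=h^1(\OO_{NE})$ for all $N$ larger than a bound that depends only on the graph \cite[\S3]{Lau72}.

\item[(S3)] For each negative definite graph there is an $N$ with the following property. If $X\supset E$ and $X'\supset E'$ are resolutions with that graph and the schemes $NE$ and $NE'$ are isomorphic, then the singularities are isomorphic \cite[Theorem 6.20]{Lau71}.

\item[(S4)] Every singularity occurs on a projective surface \cite[Theorem 3.8]{Art69}.

\item[(S5)] Every negative semidefinite graph is the graph of a curve on a smooth projective surface. In the definite case this follows from plumbing, Grauert's theorem and (S4). Otherwise the kernel of the intersection form contains a vector with positive integer entries, and the graph is that of a fibre in a family of curves by Winters' theorem \cite{Win74}.
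\end{enumerate}

\subsection{The generic curve}

Let $k_0\subset\cc$ be an algebraically closed field and let $g\geq3$. Let $H$ be the Hilbert scheme over $k_0$ of smooth tricanonically embedded curves of genus $g$. It is a smooth irreducible variety \cite{DM69}. Let $\mathcal U\to H$ be the universal curve.

The \emph{Franchetta theorem} says that the Picard group of the generic curve over $k_0(M_g)$ is generated by the canonical class \cite{Har83,AC87,Sch03}. Over the locus of curves without automorphisms, $H$ is the bundle of projective frames of a vector bundle. So $k_0(H)$ is purely transcendental over $k_0(M_g)$. A purely transcendental extension of the ground field does not change the Picard group of a smooth projective curve. Hence:
\begin{equation}\label{franchetta}
\text{for } F=k_0(H)(t),\text{ the group }\Pic(\mathcal U_F)\text{ is generated by the canonical class.}
\end{equation}

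\section{Proof of the main results}\label{sec-main}

We deduce the results of the introduction from the following four propositions. A $(-1)$-curve is a smooth rational curve of self-intersection $-1$.

\begin{prop}\label{prop-positive}
Let $Y$ be a singular Moishezon surface all of whose singular points are non-rational and $\qq$-Gorenstein. Let $X$ be its minimal resolution, and let $\Delta$ be the sum of the anticanonical cycles of the singular points. Assume that $X$ is not a $\pp^1$-bundle over a curve.
\begin{enumerate}
\item If $\Delta\cdot e\geq1$ for every $(-1)$-curve $e\subset X$, then $K_X+\Delta$ is nef.
\item If $\Delta\cdot e>1$ for every $(-1)$-curve $e\subset X$, then $Y$ is projective.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop-generic}
A singularity that is not $\qq$-Gorenstein is the only singular point of some non-algebraic Moishezon surface.
\end{prop}

\begin{prop}\label{prop-deform}
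If every singularity with graph $\Gamma$ is $\qq$-Gorenstein, then $\Gamma$ is rational or minimally elliptic.
\end{prop}

Laufer \cite{Lau77} proved the analogue of Proposition \ref{prop-deform} for Gorenstein singularities, and Wahl \cite{Wah05} predicted the proposition itself. For rational homology sphere links it is, to our knowledge, due to Nagy and N\'emethi, as part of their theory of generic analytic structures \cite{NN18}. We need arbitrary graphs, so we give a direct proof.

\begin{prop}\label{prop-move}
Let $X$ be a smooth projective surface, and let $E\subset X$ be the exceptional curve of the minimal resolution of a minimally elliptic singularity with graph $\Gamma$. Assume that $X$ contains a $(-1)$-curve $e$ with $\Delta\cdot e=1$. Assume also that $X$ is rational, or that all components of $E$ are rational. Then $\Gamma$ does not force algebraicity.
\end{prop}

We make two observations. First, let $M_i$ be the matrix obtained from $M$ by adding $1$ to the $i$-th diagonal entry. It has at least $n-1$ negative eigenvalues, and $\det M_i=(1-q_i)\det M$. Hence
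\begin{equation}\label{semidefinite}
M_i\text{ is negative semidefinite if and only if }q_i\leq1 .
\end{equation}

Second, suppose that $\Gamma$ is minimally elliptic and anticanonical, say on the rational surface $X$. As $\Gamma$ is not rational, $X$ is neither $\pp^2$ nor a Hirzebruch surface. So $X$ contains a $(-1)$-curve $e$. This curve is not contained in $E$, and
\begin{equation}\label{anticanonical}
\Delta\cdot e=-K_X\cdot e=1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-graph}]
\emph{Necessity.} Assume that $\Gamma$ forces algebraicity and is not rational. By Propositions \ref{prop-generic} and \ref{prop-deform} it is minimally elliptic. By \eqref{anticanonical} and Proposition \ref{prop-move} it is not anticanonical. A smooth elliptic curve of self-intersection $-d$ is anticanonical, as one sees by blowing up $9+d$ points of a plane cubic. So all components of $E$ are rational, by (S1).

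Suppose that $a_i=1$ and $q_i\leq1$ for some $i$. Let $\Gamma^+$ be obtained from $\Gamma$ by adding $1$ to the self-intersection number of the vertex corresponding to $E_i$. The intersection form of $\Gamma^+$ is the orthogonal sum of $M_i$ and some copies of $(-1)$. By \eqref{semidefinite} and (S5), the graph $\Gamma^+$ occurs on a smooth projective surface. Blow up a general point of the curve corresponding to $E_i$, and call the new curve $e$. The strict transform of the configuration has graph $\Gamma$. Now contract $(-1)$-curves inside it until the minimal resolution is reached. The contracted curves do not meet $e$, so $e$ remains a $(-1)$-curve and $\Delta\cdot e=a_i=1$. This contradicts Proposition \ref{prop-move}. Hence (b) holds.

\emph{Sufficiency.} Case (a) is Artin's theorem. Assume (b), and suppose that $Y$ is a non-projective Moishezon surface whose only singular point has graph $\Gamma$. Let $X\supset E$ be the minimal resolution. By Lemma \ref{lem-artin} we may successively contract the $(-1)$-curves disjoint from $E$. Then $\Delta\cdot e\geq 1$ for every $(-1)$-curve $e$, because the $a_i$ are positive integers.

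Since $\Gamma$ is not anticanonical, all components of $E$ are rational, as above. A curve of negative self-intersection on a $\pp^1$-bundle is a section, and a rational section contracts to a rational singularity. So $X$ is not a $\pp^1$-bundle. By Proposition \ref{prop-positive}, the divisor $L=K_X+\Delta$ is nef and some $(-1)$-curve $e$ has $\Delta\cdot e=1$.

The curve $e$ meets $E$ once, on a component $E_i$ with $a_i=1$. The intersection form of $E\cup e$ is equivalent to $M_i\oplus(-1)$. Since $q_i>1$, some divisor supported on $E\cup e$ has positive square. This divisor is orthogonal to $L$, and $L^2\geq 0$. The Hodge index theorem gives $L\equiv0$.

Thus $K_X\equiv-\Delta$, and $X$ is birationally ruled. A general fibre $f$ of a ruling has $\Delta\cdot f=2$, so some component of $E$ dominates the base. Hence the base is rational, and so is $X$. Numerical and linear equivalence coincide on $X$, so $\Delta\in|-K_X|$. This contradicts (b).
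\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-numerical}]
If all $a_i\geq2$, then \eqref{anticanonical} cannot hold. So $\Gamma$ is not anticanonical, and condition (b) is satisfied.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-analytic}]
Assertion \ref{an-necessary} is Proposition \ref{prop-generic}.

We next prove Assertion \ref{an-diagonal}. Let $X\to B$ be a $\pp^1$-bundle with a section $E$ whose normal bundle is $\mathcal N$. Then $X\setminus E$ is a torsor under $\mathcal N^{-1}$. The pair $(X,E)$ is determined by $\mathcal N$ and the class $\eta\in H^1(B,\mathcal N^{-1})$ of this torsor, and it does not change when $\eta$ is multiplied by a non-zero scalar. If $X\setminus E$ contains a compact curve, then the barycentres of its intersections with the fibres form a section, and $\eta=0$.

Write $B=\hh/G$, where $\hh\subset\pp^1$ is the upper half plane and $G=\pi_1(B)$. Let $X_B=(\hh\times\pp^1)/G$, and let $E$ be the section given by the diagonal of $\hh\times\hh$. The covering $(\hh\times\hh)/G\to B\times B$ identifies a neighbourhood of $E$ with a neighbourhood of the diagonal. So $E$ contracts to the diagonal singularity of $B$, and $\mathcal N=K_B^{-1}$. The line bundle $K_{X_B}+2E$ is trivial on the fibres and on $E$, hence trivial. So the singularity is Gorenstein with $\Delta=2E$.

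The rank three bundle on $B$ of vector fields along the fibres of $X_B$ is flat. If $\eta=0$, it is isomorphic to $K_B\oplus\OO_B\oplus K_B^{-1}$. This contradicts Weil's theorem that the direct summands of a flat bundle have degree zero. So $\eta\neq0$, and the contraction of $E$ in $X_B$ is not algebraic by \eqref{test}. This proves Assertion \ref{an-diagonal}.

Finally, let $Y$ be as in Assertion \ref{an-sufficient}. By Lemma \ref{lem-artin} we may resolve its rational singular points, and we may assume that some singular point remains. Let $X\supset E$ be the minimal resolution. By the same lemma we may assume that every $(-1)$-curve $e$ meets $E$, so that $\Delta\cdot e>1$. By Proposition \ref{prop-positive}, $Y$ is projective unless $X$ is a $\pp^1$-bundle over a curve $B$.

In that case $E$ is a section. Let $g$ be its genus, let $d=-E^2$, and let $f$ be a fibre. Then
\[
\Delta=aE,\qquad a=1+\frac{2g-2}{d},\qquad K_X+\Delta\equiv(a-2)(E+df).
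\]
The class $E+df$ has positive square and is positive on every irreducible curve other than $E$. If $a\neq2$, it follows that one of the $\qq$-Cartier divisors $\pm K_Y$ is ample. If $\eta=0$, there is a section disjoint from $E$. It has class $E+df$, so it is an ample Cartier divisor on $Y$.

There remains the case $a=2$, $\eta\neq0$. Then $g\geq 2$, and $\mathcal N^{-1}$ has degree $2g-2$ and non-zero $H^1$. So $\mathcal N^{-1}=K_B$. Since $h^1(K_B)=1$, the pair $(X,E)$ is isomorphic to $(X_B,E)$. The singularity of $Y$ is then diagonal, which was excluded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-hypersurface}]
Let $(V,0)\subset(\cc^3,0)$ be an isolated hypersurface singularity of multiplicity $m$, with minimal resolution $X$. We claim that $a_i\geq m-2$ for all $i$.

Let $V'$ be the blow-up of $V$ at $0$, and let $X'$ be a resolution dominating both $X$ and $V'$. Let $Z$ be the divisor on $X'$ defined by the maximal ideal, and let $\Delta'$ be the pull-back of $\Delta$. Let $\omega$ be a generator of the dualizing sheaf of $V$. Its divisor on $X'$ is at least $-\Delta'$.

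By adjunction in the blow-up of $\cc^3$, the dualizing sheaf of $V'$ is locally generated by $z^{m-2}\omega$, where $z$ is an equation of the exceptional divisor. This sheaf contains the dualizing sheaf of the normalization of $V'$. So $z^{m-2}\omega$ has order at most $0$ along every curve of $X'$ that is not contracted in $V'$. Hence $D=\Delta'-(m-2)Z$ has non-negative coefficients along those curves.

If $C$ is contracted in $V'$, then $Z\cdot C=0$. Also $\Delta'\cdot C\leq0$, since $K_X$ is nef on $E$. So $D\cdot C\leq 0$, and $D$ is effective by the negativity lemma \cite[Lemma 3.39]{KM98}. As $Z$ contains every exceptional curve, the claim follows.

For $m\geq5$ we get $a_i\geq3$. In particular the singularity is not diagonal, and Theorem \ref{thm-analytic} applies.

For the last assertion, let $B$ be a smooth plane quartic, and consider the difference map from $B\times B$ to the three-dimensional Jacobian of $B$. The maximal ideal of the origin pulls back to the ideal of the diagonal. So the map lifts to the blow-up of the origin, transversally to the exceptional plane. On the diagonal the lift is the canonical embedding of $B$. It is therefore an embedding near the diagonal. Hence the diagonal singularity of $B$ is a hypersurface singularity whose tangent cone is the cone over $B$, and its multiplicity is $4$.
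\end{proof}

\section{Proofs of Propositions \ref{prop-positive}--\ref{prop-move}}\label{sec-props}

\subsection{Positivity of the canonical class}

The following lemma is proved in Section \ref{sec-lemmas}. Note that the coefficients of $R$ may be larger than $1$.

\begin{lemma}\label{lem-nef}
Let $X$ be a smooth projective surface which is neither $\pp^2$ nor a $\pp^1$-bundle over a curve, and let $R$ be an effective $\qq$-divisor. If $(K_X+R)\cdot C\geq0$ for every irreducible curve $C$ with $C^2<0$, then $K_X+R$ is nef.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-positive}]
Let $E$ be the exceptional curve of $X\to Y$. It is the support of the effective divisor $\Delta$. Put $L=K_X+\Delta$.

Let $\lambda\in(0,1]$ be a rational number such that $\lambda\Delta\cdot e\geq1$ for all $(-1)$-curves $e$. We claim that $K_X+\lambda\Delta$ is nef. Let $C$ be an irreducible curve with $C^2<0$.
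\begin{itemize}
\item If $C\subset E$, then $(K_X+\lambda\Delta)\cdot C=(1-\lambda)K_X\cdot C\geq0$, because the resolution is minimal.
\item If $C$ is a $(-1)$-curve, then $(K_X+\lambda\Delta)\cdot C\geq0$ by the choice of $\lambda$.
\item In all other cases both $K_X\cdot C$ and $\Delta\cdot C$ are non-negative.
\end{itemize}
The claim now follows from Lemma \ref{lem-nef}. Taking $\lambda=1$ proves the first assertion.

Under the hypothesis of the second assertion we can also take some $\lambda<1$, since the numbers $\Delta\cdot e$ have bounded denominators. Then both $L$ and $L-(1-\lambda)\Delta$ are nef. As $L\cdot\Delta=0$, we obtain
\[
L^2\geq-(1-\lambda)^2\Delta^2>0,\qquad\text{and}\qquad L\cdot C\geq(1-\lambda)\Delta\cdot C\quad\text{for every curve }C.
\]
So $L$ is big, and every irreducible curve $C\not\subset E$ with $L\cdot C=0$ is disjoint from $E$.

Write $L\equiv A+G$, with $A$ an ample and $G$ an effective $\qq$-divisor. The curves $C\not\subset E$ with $L\cdot C=0$ are components of $G$. Their intersection matrix is negative definite by the Hodge index theorem. Choose a divisor $R$ supported on them that has negative degree on each of them.

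For large $m$ the divisor $mA-R$ is ample, so $mL-R$ is positive on every irreducible curve not contained in $G$. After increasing $m$, it is also positive on the finitely many components of $G$ outside $E$, and it has positive square. If $m$ is sufficiently divisible, then $mL-R$ is trivial near $E$, because the singularities are $\qq$-Gorenstein and $R$ is disjoint from $E$. So it descends to a line bundle on $Y$, which is ample by the Nakai--Moishezon criterion.
\end{proof}

\subsection{A generic family of curves through a given singularity}\label{sec-generic}

Fix a singularity $y$. By (S4), a resolution of $y$ with simple normal crossing exceptional curve $E$ lies in a smooth projective surface $S_0$ on which $E$ contracts to a point of a projective surface. Choose an effective divisor $Z$ with support $E$ that has negative degree on each component of $E$. Let $A$ be the pull-back to $S_0$ of a sufficiently ample divisor on the contraction. After replacing $A$ and $Z$ by a common multiple, $A-Z$ is very ample and a general member of $|A|$ is a smooth connected curve of genus $g\geq3$.

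Choose general curves $C\in|A-Z|$ and $C'\in|A|$. They meet transversally, and $C'$ is disjoint from $E$. Blowing up $C\cap C'$ gives a smooth projective surface $S$ with a morphism $t\colon S\to\pp^1$. Its general fibre is a smooth curve of genus $g$, and its fibre over $0$ is
\begin{equation}\label{fibre}
Z+C,\qquad\text{with $C$ irreducible.}
\end{equation}

Let $k_0\subset\cc$ be a countable algebraically closed field over which $S$ and $t$ are defined. Let $\mathcal U\to H$ be as in Section \ref{sec-background}, and put $d=\dim H$. A tricanonical embedding of the generic fibre of $S$ gives a point $h\in H(k_0((t)))$. Choose $\xi_1,\dots,\xi_d\in\cc$ algebraically independent over $k_0$, and put
\[
k=k_0(\xi_1,\dots,\xi_d)\subset\cc .
\]
Let $\mathcal S$ be the base change of $S$ to $k[[t]]$. Sets of $k((t))$-points carry the $t$-adic topology. The following lemma is proved in Section \ref{sec-lemmas}.

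\begin{lemma}\label{lem-approx}
Let $N\geq2$. For every $h'\in H(k((t)))$ sufficiently close to $h$, the curve $\mathcal U_{h'}$ has a regular flat projective model $\mathcal S'$ over $k[[t]]$ which is isomorphic to $\mathcal S$ modulo $t^N$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-generic}]
\emph{Step 1: a generic point near $h$.} Fix $N\geq 2$ as in (S3). Choose \'etale coordinates $x_1,\dots,x_d$, defined over $k_0$, on an open subset of $H$ containing the image of $h$. For an integer $l$, let $P_j\in k_0[t,t^{-1}]$ be the sum of the terms of $x_j(h)$ of degree less than $l$. By the implicit function theorem over $k((t))$, for large $l$ there is a point $h'$ to which Lemma \ref{lem-approx} applies and such that
\[
x_j(h')=P_j+\xi_jt^l\qquad(1\leq j\leq d).
\]
The elements $t,x_1(h'),\dots,x_d(h')$ generate $k(t)$ over $k_0$, so they are algebraically independent over $k_0$. Hence $h'$ maps to the generic point of $H$, and it defines an embedding of $F=k_0(H)(t)$ such that
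\[
k(t)\subset F\subset k((t)),\qquad [F:k(t)]<\infty .
\]

\emph{Step 2: the surface.} Let $B$ be the smooth projective curve over $k$ with function field $F$. The $t$-adic valuation defines a point $b\in B(k)$ with completed local ring $k[[t]]$. In particular $B$ is geometrically connected.

Consider the minimal regular model of $\mathcal U_F$ over $B$. Its base change to $k[[t]]$ is the minimal regular model of $\mathcal U_{h'}$, and $\mathcal S'$ is obtained from the latter by successively blowing up closed points of the special fibre \cite[\S\S9.2--9.3]{Liu02}. Performing the same blow-ups over $B$, we obtain a smooth projective surface $X\to B$ over $k$. Its generic fibre is $\mathcal U_F$, and its base change to $k[[t]]$ is $\mathcal S'$.

The fibre of $X$ over $b$ is again \eqref{fibre}, and its $N$-th multiple is isomorphic to the corresponding subscheme of $S_k$. So $E\subset X$ has the same graph as before, and the scheme $NE$ is unchanged. Let $Y$ be the contraction of $E$ in the complex surface $X_\cc$. By (S3), $Y$ is a Moishezon surface whose only singular point is isomorphic to $y$.

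\emph{Step 3: if $Y$ is algebraic, then $y$ is $\qq$-Gorenstein.} Suppose that $Y$ is algebraic. By \eqref{test} there is a curve on $X_\cc$ that meets $C$ and is disjoint from $E$. Spreading it out over a finitely generated $\bar k$-algebra and specializing, we find such a curve over $\bar k$. The sum of its Galois conjugates is an effective divisor $D$ on $X$, defined over $k$, which meets $C$ and is disjoint from $E$.

Since $C$ meets $E$, it is not a component of $D$. So $D\cdot(Z+C)>0$, i.e.\ $D$ has positive degree on the generic fibre. By \eqref{franchetta} there is an integer $m>0$ such that
\[
mK_X\sim D+W,
\]
where $W$ is supported in fibres. The curve $C$ has multiplicity one in the divisor of $t$. Subtracting a multiple of this divisor, we may assume that $C$ does not occur in $W$. Then, in a neighbourhood of $E$, the divisor $D+W$ is supported on $E$. So $mK_Y$ is trivial on a punctured neighbourhood of the singular point, and $y$ is $\qq$-Gorenstein.
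\end{proof}

\subsection{Moving the canonical class}

\begin{proof}[Proof of Proposition \ref{prop-deform}]
Among the singularities with graph $\Gamma$, choose one, $(V,y)$, for which $p_g$ is smallest. Let $X\supset E$ be a resolution with graph $\Gamma$. In this proof $\Delta=\sum a_iE_i$ denotes the anticanonical cycle on $X$. Suppose that $\Gamma$ is neither rational nor minimally elliptic. By (S1), $p_g\geq1$, and $p_g\geq2$ if $y$ is Gorenstein.

\emph{Step 1: a $2$-form with a small pole.} There is a form $\alpha\in H^0(X\setminus E,\Omega^2)$ that has a pole on $E$ and does not generate the canonical sheaf of $V$ at $y$. If $y$ is not Gorenstein, this is clear from (S2). If $y$ is Gorenstein, the non-generators form a subspace of codimension $1$, while the forms without poles have codimension $p_g\geq2$.

Let $\omega$ be a generator of $mK_V$ at $y$, for some $m>0$. Its divisor on $X$ is $-m\Delta$. The function $\alpha^m/\omega$ is holomorphic on $V\setminus\{y\}$, hence on $V$. It vanishes at $y$, since otherwise $\alpha$ would be a generator. So if $\alpha$ has a pole of order $\nu$ along $E_i$, then
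\begin{equation}\label{smallpole}
1\leq \nu<a_i .
\end{equation}
Fix such a component $E_i$. Choose coordinates $(x,z)$ on a bidisc $U=\{|x|<2,\ |z|<\epsilon\}$ centred at a general point of $E_i$, such that $E\cap U=\{z=0\}$ and
\[
\alpha=v\,z^{-\nu}\,dx\wedge dz,\qquad v\text{ holomorphic},\quad v(0,0)\neq0 .
\]

\emph{Step 2: a deformation.} Cover a neighbourhood of $E$ by $U$ and an open set $U'$ with $U\cap U'=\{1<|x|<2\}\cap U$. The vector field
\[
\theta=x^{-1}z^{\nu}\frac{\partial}{\partial z}
\]
on $U\cap U'$ vanishes along $E$, and its flow $\phi_s$ preserves $x$. Reglue $U$ and $U'$ by $\phi_s$, for $s$ in a small disc. This gives a family of surface germs $X_s\supset E$ with graph $\Gamma$ and with $X_0=X$. Each of them is a resolution of a singularity, by Grauert's theorem.

Choose $N$ as in (S2), and so large that $\alpha\in H^0(K_X+NE)$. The curves $Z_s=NE\subset X_s$ form a flat proper family. By hypothesis all the singularities in the family are $\qq$-Gorenstein. After replacing $m$ by a multiple and $\omega$ by a power, we may therefore assume that
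\[
\mathcal L_s=\OO_{Z_s}\big(m(K_{X_s}+\Delta)\big)
\]
is trivial for uncountably many $s$. For those $s$, the minimality of $p_g$ gives
\[
h^0(\mathcal L_s)=\chi(\OO_{Z_s})+p_g(X_s)\geq\chi(\OO_{Z_0})+p_g(X_0)=h^0(\mathcal L_0).
\]
The set of $s$ with $h^0(\mathcal L_s)\geq h^0(\mathcal L_0)$ is a closed analytic subset of the disc, so it is the whole disc. By upper semicontinuity, $h^0(\mathcal L_s)$ is constant near $s=0$. Grauert's base change theorem now shows that the section $\omega|_{Z_0}$ extends to the family.

\emph{Step 3: the obstruction.} Modulo $s^2$, the extension has the form $(1+su)\omega$ on $U$ and $(1+su')\omega$ on $U'$. Here $u$ and $u'$ are holomorphic functions on $Z_0\cap U$ and $Z_0\cap U'$. Let $\psi=(\mathrm{Lie}_\theta\,\omega)/\omega$. Compatibility under $\phi_s$ means that $\psi=u'-u$ on $Z_0\cap U\cap U'$. So the cocycle $\psi$ defines the zero class in $H^1(\OO_{Z_0})$.

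The form $\alpha$ gives a section of the dualizing sheaf of $Z_0$. Its Serre pairing with the class of $\psi$ is, up to a non-zero constant, the integral of $\psi\alpha$ over the torus $\{|x|=3/2,\ |z|=\epsilon/2\}$ (cf.\ \cite[\S3]{Lau72}). So this integral must vanish. On the other hand, on $U$ we have $\omega=w\,z^{-ma_i}(dx\wedge dz)^m$ with $w$ a holomorphic unit. Hence
\[
\psi=\frac{z^{\nu-1}}{x}\Big(m(\nu-a_i)+\frac{z\,w_z}{w}\Big),\qquad
\psi\alpha=v\Big(m(\nu-a_i)+\frac{z\,w_z}{w}\Big)\frac{dx\wedge dz}{xz}.
\]
The integral equals $(2\pi\sqrt{-1})^2\,m(\nu-a_i)\,v(0,0)$, which is non-zero by \eqref{smallpole}. This contradiction proves the proposition.
\end{proof}

\subsection{Moving a $(-1)$-curve}

\begin{proof}[Proof of Proposition \ref{prop-move}]
The $a_j$ are positive integers. So $e$ meets $E$ transversally at a single smooth point of $E$, lying on a component $E_i$ with $a_i=1$. Let $X\to X^+$ be the contraction of $e$, and let $Z\subset X^+$ be the image of the divisor $\Delta$. Let $Z^\circ$ be the set of smooth points of the scheme $Z$ on the image of $E_i$. It is uncountable.

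For $p\in Z^\circ$, let $X_p$ be the blow-up of $X^+$ at $p$, with exceptional curve $e_p$. Let $E_p$ be the strict transform of the support of $Z$. It has the same embedded singularities and the same intersection numbers as $E$. So it is the exceptional curve of the minimal resolution of a singularity with graph $\Gamma$, and its anticanonical cycle maps isomorphically onto $Z$. Let $Y_p$ be the contraction of $E_p$.

By (S1) and adjunction, the dualizing sheaf of $Z$ is trivial and $h^1(\OO_Z)\leq1$. By duality, $h^0(\OO_Z)=h^1(\OO_Z)=1$. For $p\in Z^\circ$ we get $h^1(\OO_Z(p))=h^0(\OO_Z(-p))=0$, and then $h^0(\OO_Z(p))=1$ by Riemann--Roch. So the map
\[
Z^\circ\to\Pic(Z),\qquad p\mapsto\OO_Z(p),
\]
is injective.

Let $\Lambda$ be the image of $\Pic(X^+)$ in $\Pic(Z)$. The abelian variety $\Pic^0(X^+)$ maps to zero: either it is trivial, or all components of $Z$ are rational and $\Pic^0(Z)$ is an affine group. So $\Lambda$ is finitely generated. Multiplication by a positive integer has finite fibres on $\Pic(Z)$. Hence, for all but countably many $p\in Z^\circ$,
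\begin{equation}\label{verygeneral}
\OO_Z(mp)\notin\Lambda\qquad\text{for all }m\geq1 .
\end{equation}

Choose such a point $p$, and suppose that $Y_p$ is algebraic. By \eqref{test} there is a curve $D\subset X_p$ that is disjoint from $E_p$ and has $m:=D\cdot e_p>0$. Let $D^+$ be its image in $X^+$. The pull-back of $D^+$ is $D+me_p$, so $\OO_Z(D^+)\cong\OO_Z(mp)$. This contradicts \eqref{verygeneral}.
\end{proof}

\section{Proofs of the technical lemmas}\label{sec-lemmas}

\subsection{Proof of Lemma \ref{lem-nef}}

Suppose that $K_X+R$ is not nef. Fix an ample divisor $A$. Let $\tau>0$ be the real number for which $Q=K_X+R+\tau A$ is nef but not ample. By hypothesis,
\begin{equation}\label{negativecurves}
Q\cdot C>0\qquad\text{for every irreducible curve $C$ with }C^2<0 .
\end{equation}
If $Q^2>0$, then $Q$ is positive on all the other curves as well, by the Hodge index theorem. It is then ample, by the Nakai criterion for real divisors \cite[Theorem 2.3.18]{Laz04}. So $Q^2=0$.

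Put $P=Q$ if $Q\not\equiv0$, and $P=A$ otherwise. Then $P$ is a non-zero nef class with $Q\cdot P=0$, and therefore
\[
K_X\cdot P=-(R+\tau A)\cdot P<0 .
\]
Choose $\epsilon>0$ with $(K_X+\epsilon A)\cdot P<0$. Being nef, $P$ lies in the closed cone of curves. By the cone theorem \cite[Theorem 1.24]{KM98} we can write
\[
P=P'+\sum_j\mu_jC_j .
\]
Here $P'$ lies in the closed cone of curves, $(K_X+\epsilon A)\cdot P'\geq0$, the $\mu_j$ are positive, and the finitely many curves $C_j$ span $K_X$-negative extremal rays. The sum is not empty. Since $Q$ is nef and $Q\cdot P=0$, we have $Q\cdot C_j=0$ for all $j$. But $X$ is neither $\pp^2$ nor a $\pp^1$-bundle, so every such ray is spanned by a $(-1)$-curve \cite[Theorem 1.28]{KM98}. This contradicts \eqref{negativecurves}. \qed

\subsection{Proof of Lemma \ref{lem-approx}}

Embed $\mathcal S$ in $\pp^r_{k[[t]]}$ by a line bundle whose $H^1$ vanishes on the generic fibre. Let $\iota\colon\mathcal U_h\to\pp^r$ be the induced embedding. Let $I$ be the open subscheme of $\Hom_H(\mathcal U,\pp^r\times H)$ that parametrizes embeddings of the same degree as $\iota$. The Euler sequence gives $H^1(\mathcal U_h,\iota^*T_{\pp^r})=0$. So $I\to H$ is smooth at $\iota$. By the implicit function theorem, the image of any neighbourhood of $\iota$ in $I(k((t)))$ is a neighbourhood of $h$.

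Taking images of embeddings defines a morphism from $I$ to a Hilbert scheme $\mathcal H$ of curves in $\pp^r$. Since $\mathcal H$ is projective, $\mathcal H(k((t)))=\mathcal H(k[[t]])$, and the congruence classes modulo $t^N$ are open in this set. The point $\iota$ maps to $\mathcal S$. Hence every $h'$ close to $h$ is the generic fibre of a flat family $\mathcal S'\subset\pp^r_{k[[t]]}$ which coincides with $\mathcal S$ modulo $t^N$.

At a closed point of the special fibre, the local rings of $\mathcal S$ and $\mathcal S'$ both have dimension $2$, by flatness. They have the same cotangent space, because $N\geq2$. So $\mathcal S'$ is regular at all its closed points, and hence it is regular. \qed

\end{document}
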